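\documentclass[a4paper,USenglish,thm-restate,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\usepackage{algorithm,algpseudocode,booktabs,mathtools}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\SSI}{\textsf{SSI}}
\newcommand{\AQSSI}{\textsf{AQ-SSI}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\polylog}{polylog}

\title{On the Shapley--Shubik Index: High Precision in Near-Linear Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{On the Shapley--Shubik Index}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
We consider the computation of the \emph{Shapley--Shubik index} in a weighted
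voting game with $n$ players, integer weights at most $\Delta$, and quota $q$.
Since the work of Mann and Shapley (1962), the pseudopolynomial algorithms for
this problem have counted coalitions by both weight and cardinality. The fastest
one, by Kakimura and Terai (2025), is exact and uses $\Oh(nq\log q)$ arithmetic
operations, which can be as large as $n^2\Delta$ for a majority quota. Sampling
achieves additive error $\eps$ in time $\Ot(n/\eps^2)$.

Our main result is a deterministic algorithm that computes the indices of all
players within additive error $\eps$ in time $(n+\Delta)\polylog(n\Delta/\eps)$.
Hence, at any inverse-polynomial accuracy, neither the cardinality nor the quota
costs more than a polylogarithmic factor. For games with a fixed number $d$ of
quotas and largest weights $\Delta_1,\ldots,\Delta_d$, the running time is
$\Ot(n+\Delta_1\cdots\Delta_d)$. We also compute the index of one player for
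every quota in time near-linear in the size of the input and output.

As an application, we approximate the payment to every creditor under the
\emph{random arrival rule} for bankruptcy problems within a factor $1\pm\eps$ in
time $\Ot(n+\Delta)$, where $\Delta$ is the largest claim.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{weighted voting game} consists of nonnegative integer weights
$w_1,\ldots,w_n$ and a quota $q$. A coalition of players wins if its total weight
is at least $q$. Weight is a poor measure of influence in such a game, and
Shapley and Shubik~\cite{SS54} proposed to measure it as follows. Let the players
join a coalition in a uniformly random order. The \emph{index} $\phi_i$ of player
$i$ is the probability that the coalition turns from losing to winning when $i$
joins. Throughout the introduction, $\Delta$ is the largest weight and $W$ is the
total weight.

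\begin{definition}[\textsf{Shapley--Shubik Index} (\SSI)]\label{def:ssi}
Given nonnegative integers $w_1,\ldots,w_n$, a quota $q\in\{1,\ldots,W\}$ and
$\eps\in(0,1/2]$, \SSI{} asks for numbers $\tilde\phi_1,\ldots,\tilde\phi_n$ with
$|\tilde\phi_i-\phi_i|\le\eps$ for every $i$.
\end{definition}

Computing the index exactly is \#P-hard~\cite{DP94}, but it is possible in
pseudopolynomial time. Mann and Shapley~\cite{MS62}, following an idea of Cantor,
counted the coalitions of each cardinality and each weight with a generating
function; see also the survey~\cite{MM00}. Uno~\cite{Uno12} and
Kurz~\cite{Kurz16} obtained all $n$ indices with $\Oh(n^2q)$ arithmetic
operations. Recently, Kakimura and Terai~\cite{KT25} reduced this to
$\Oh(n+\min\{n,q\}\,q\log q)$. For the Banzhaf index, which gives all coalitions
the same probability and therefore needs no cardinalities, their bound is
$\Oh(n+q\log q)$. These bounds charge one step for an operation on long integers.
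If the weights are comparable and $q\approx W/2$, then the table of
cardinality--weight pairs alone has $\Theta(n^2\Delta)$ entries.

Approximation methods avoid this table, but they do not reach high accuracy
quickly. Sampling random orders~\cite{MS60,BMRPRS10} takes time
$\Ot(n/\eps^2)$.\footnote{The notation $\Ot(\cdot)$ hides factors polylogarithmic
in $n\Delta/\eps$.} The indices sum to one, so the average index is $1/n$, and
already $\eps=1/n$ turns this bound into $\Ot(n^3)$. Methods based on the normal
approximation~\cite{Owen72,Leech03,FWJ08} are fast, but their error depends on
the instance. This leaves a basic question.
\begin{quote}
\emph{Can the Shapley--Shubik index be computed to high precision without paying
a polynomial factor for the cardinality?}
\end{quote}
One may hope for even more. Subset Sum can now be solved in time almost linear in
$n$ plus the largest item~\cite{CMZ26,JM26}, and the number of knapsack solutions
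can be approximated to high precision in time
$\Ot(n+\Delta)$~\cite[Appendix~A]{CMMZ26}. The latter result gives the Banzhaf
index of a single player, which is a difference of two such counts divided by
$2^{n-1}$. In contrast, \SSI{} involves up to $n$ cardinalities for each of up to
$n$ distinct weights.

The designer of a voting body often has to accept the weights and may choose only
the quota. The effect of this choice on a given player has been studied as a
problem in its own right~\cite{ZFBE12}, so we also consider the following version.

\begin{definition}[\textsf{All-Quotas Shapley--Shubik Index} (\AQSSI)]
Given nonnegative integers $w_1,\ldots,w_n$ with $W\ge1$, a player $i$ and
$\eps\in(0,1/2]$, \AQSSI{} asks for the index of $i$, within additive error
$\eps$, for every quota $q\in\{1,\ldots,W\}$.
\end{definition}

\subsection{Bankruptcy problems and related work}\label{sec:related}

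In a \emph{bankruptcy problem}, $n$ creditors have claims on an estate that cannot
cover them all. O'Neill's \emph{random arrival rule}~\cite{ONeill82} lets the
creditors arrive in a random order and pays each of them as fully as the remaining
estate allows. A creditor is awarded the expected value of this payment. The rule
is a Shapley value, and Aziz~\cite{Aziz13} showed that it is \#P-hard to compute
and gave a pseudopolynomial algorithm for it. As in a voting game, the value of a
coalition depends only on a sum of weights. This is also true, with vector
weights, for voting games with several quotas, for which generating functions were
developed in~\cite{ABFL03}. We treat all these games together.

Several of our tools come from earlier work. We start from Owen's integral
formula~\cite{Owen72}. Mohammadi et al.~\cite{MRSMC26} evaluate this integral by
quadrature for product games, and each Fourier character gives such a game.
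Restricting a table of sums to a window guaranteed by concentration is used by He
and Xu~\cite{HX24} for Knapsack, and by Bhati, Dhar, Dutta, Rajasree, and
W\k{e}grzycki~\cite{BDDRW26} for the cardinality in Subset Sum. Diakonikolas,
Kane, and Stewart~\cite{DKS16a,DKS16b} showed that a sum of independent bounded
integer variables has an approximately sparse Fourier transform. They also took
transforms modulo a lattice adapted to the covariance, as we do. Closest to our
approach is the knapsack counting algorithm of Chen, Ma, Mao, and
Zhang~\cite{CMMZ26}. It uses Fourier inversion, smooth dyadic windows for the
threshold, and an entire-function expansion of the characteristic function.
Recovering a product from power sums also underlies the algorithms
of~\cite{JW19,KT25}.

Our new ingredient is cancellation \emph{along Owen's integral}. It shows that a
smooth mixture over all cardinalities has only $\Ot(\Delta)$ relevant frequencies,
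although it is spread over as many as $n\Delta$ weights.

\subsection{Our results}

Our main result answers the question above and also removes the dependence on the
quota. All our running times include the cost of arithmetic on long numbers.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
There is a deterministic algorithm that solves \SSI{} in time
$(n+\Delta)\polylog(n\Delta/\eps)$.
\end{restatable}

Weights larger than $q$ can be lowered to $q$, so we may assume $\Delta\le q$. For
comparable weights, a majority quota and inverse-polynomial $\eps$, the running
time drops from $\Ot(n^2\Delta)$ to $\Ot(n+\Delta)$. The term $n$ pays only for
input and output. If the input lists the number of players of each weight, and we
report one index per weight, then the time is $\Delta\polylog(n\Delta/\eps)$.

The same algorithm handles several quotas and negative weights.

\begin{restatable}{theorem}{thmvector}\label{thm:vector}
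Fix $d\ge1$. Let $w_1,\ldots,w_n\in\Z^d$ satisfy $|w_{jk}|\le\Delta_k$ for
positive integers $\Delta_1,\ldots,\Delta_d$. Suppose that the value of a
coalition $S$ is a given Boolean function of the $d$ conditions
$\sum_{j\in S}w_{jk}\ge q_k$. There is a deterministic algorithm that computes the
Shapley values of all players within additive error $\eps$ in time
$\Ot(n+\Delta)$, where $\Delta=\Delta_1\cdots\Delta_d$.
\end{restatable}

Here the table of cardinalities and weight vectors can have
$\Theta(n^{d+1}\Delta)$ entries. A double majority rule, which requires both
enough weight and enough members, has $\Delta_2=1$ and thus the same bound as a
single quota.

Our next result concerns the all-quotas version, whose output consists of $W$
numbers.

\begin{restatable}{theorem}{thmallq}\label{thm:allq}
There is a deterministic algorithm that solves \AQSSI{} in time $\Ot(n+W)$.
\end{restatable}

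For bankruptcy problems we obtain a multiplicative guarantee.

\begin{restatable}{theorem}{thmra}\label{thm:ra}
Given $n$ positive integer claims at most $\Delta$, a positive integer estate and
$\eps\in(0,1/2]$, a deterministic algorithm computes every award of the random
arrival rule within a factor $1\pm\eps$ in time $\Ot(n+\Delta)$.
\end{restatable}

A better exponent of $\Delta$ in \cref{thm:main} would carry over to Subset Sum,
by a standard reduction. Given items $a_1,\ldots,a_{n-1}$ and a target $t$, add a
player of weight $1$ and set $q=t+1$. The index of this player is at least $1/n!$
if $t$ is a subset sum, and it is zero otherwise. Hence an algorithm for \SSI{}
with running time $\Delta^{1-\delta}\operatorname{poly}(n,\log(1/\eps))$ would
solve Subset Sum in time $a_{\max}^{1-\delta}\operatorname{poly}(n)$.

We emphasize that the error in \cref{thm:main} is additive. We do not improve the
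time needed to write down the indices as exact fractions. It also remains open
whether exponentially small indices can be approximated multiplicatively in
near-linear time.

\subparagraph*{Organization of the paper.}
\Cref{sec:overview} explains the ideas for a single quota, and \cref{sec:prelim}
fixes notation and states two subroutines. We prove \cref{thm:main,thm:vector} in
\cref{sec:main}, \cref{thm:allq} in \cref{sec:allq}, and \cref{thm:ra} in
\cref{sec:ra}. The two subroutines are proved in \cref{sec:deferred}.

\section{Technical Overview}\label{sec:overview}

Write $\ee(x)=\exp(2\pi\ii x)$. Let every player other than $i$ join a coalition
independently with probability $p$, and let $h_i(p)$ be the probability that $i$
is then decisive. Owen's formula states that $\phi_i=\int_0^1h_i(p)\,dp$. The
weight of this coalition has characteristic function
\[
 F_i(p,\theta)=\prod_{j\ne i}\bigl(1+pz_j(\theta)\bigr),
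 \qquad z_j(\theta)=\ee(\theta w_j)-1 .
\]
Fourier inversion therefore expresses $\phi_i$ as a sum over about $W$ frequencies
$\theta$, where each term is the integral of a polynomial of degree $n-1$ in $p$.
So far we have only rewritten the table of cardinality--weight pairs. We will
reduce the number of frequencies to $\Ot(\Delta)$ and the degree to $\Ot(1)$.

\subparagraph*{Scales and windows.}
By complementing coalitions, it suffices to treat the lower half of the integral.
We split it into dyadic scales $p\approx\rho$. At scale $\rho$, the weight of the
coalition lies in a window of length $\Ot(\rho W+\Delta)$ with high probability.
We may thus work modulo this length, which gives a grid of that many frequencies.

\subparagraph*{Few frequencies are relevant.}
Let $s(\theta)=\sum_jz_j(\theta)$. The product $F_i(p,\theta)$ behaves like
$\exp(ps(\theta))$, so it is tiny if $\rho\re s(\theta)$ is very negative. This
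alone is not enough. For $\rho\approx1/2$ and weights close to $\Delta$, it can
leave $\Delta$ clusters of about $\sqrt n$ grid points each.

However, if the \emph{imaginary} part of $\rho s(\theta)$ is large, then $F_i$
oscillates in $p$ and its integral cancels. With sharp endpoints the cancellation
is only polynomial. We therefore draw the endpoints of the scales at random from a
very smooth density and take the expectation. The scales still add up to the whole
integral, and now a frequency contributes a negligible amount unless
$\rho|s(\theta)|\le\Ot(1)$. Inside a cluster, the imaginary part of $s$ has slope
about $W$. Thus only $\Ot(1)$ grid points survive in each interval of length
$1/(2\Delta)$, and $\Ot(\Delta)$ survive in total.

We cannot afford to scan the grid for these points. Instead, we show that every
relevant frequency at scale $2\rho$ is close to a relevant frequency at scale
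$\rho$. We find them by processing the scales in increasing order.

\subparagraph*{All players at once.}
At a relevant frequency, $F_i(p,\theta)$ grows slowly as an entire function of
$p$, so its Taylor series can be cut off at degree $\Ot(1)$. The remaining
coefficients are determined by $\Ot(1)$ power sums of the numbers $z_j(\theta)$,
and we get these from a nonuniform Fourier transform of the histogram of the
weights. The player $i$ enters only through a polynomial of degree $\Ot(1)$ in
$\ee(\theta w_i)$. Consequently, all the indices are values of one trigonometric
sum with $\Ot(\Delta)$ terms, and one more transform evaluates it at every weight.

The frequencies and the polynomials do not depend on the quota. For \AQSSI{} we
therefore fix the player and apply the last transform in the other variable.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, $[n]=\{1,\ldots,n\}$, and $|\cdot|$ is the Euclidean norm
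when applied to a vector. We assume $n\ge2$. The dimension $d$ is fixed, and all
hidden constants, including those in exponents, may depend on it. We work on a RAM
in which an operation costs time polynomial in the bit length of its operands.

Let $w_1,\ldots,w_n$ be vectors in the box
$\XX=\Z^d\cap\prod_{k=1}^d[-\Delta_k,\Delta_k]$, where each $\Delta_k$ is a
positive integer. We write $\Delta=\Delta_1\cdots\Delta_d$,
$w(S)=\sum_{j\in S}w_j$ and $W=w([n])$. A function $g\colon\Z^d\to[-1,1]$ defines
the \emph{sum game} $S\mapsto g(w(S))$, whose Shapley values are
\[
 \phi_i(g)=\sum_{S\subseteq[n]\setminus\{i\}}\frac{|S|!\,(n-1-|S|)!}{n!}
 \bigl(g(w(S)+w_i)-g(w(S))\bigr).
\]
The Shapley--Shubik index is the case where $d=1$ and $g$ is the indicator of
$x\ge q$. Let $\xi_1,\ldots,\xi_n$ be independent Bernoulli variables with mean
$p$, and define
\[
 X_{i,p}=\sum_{j\ne i}\xi_jw_j,\qquad
 h_i^g(p)=\EE\bigl[g(X_{i,p}+w_i)-g(X_{i,p})\bigr].
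\]
Since $\int_0^1p^k(1-p)^{n-1-k}\,dp=k!\,(n-1-k)!/n!$, we have Owen's
formula~\cite{Owen72}
\begin{equation}\label{eq:owen}
 \phi_i(g)=\int_0^1h_i^g(p)\,dp .
\end{equation}
The \emph{dual} of $g$ is $g^*(x)=-g(W-x)$. The vector $W-w_i-X_{i,p}$ has the
distribution of $X_{i,1-p}$, and hence
\begin{equation}\label{eq:dual}
 h_i^{g^*}(p)=h_i^g(1-p).
\end{equation}

We use the following standard tail bound.

\begin{lemma}[Bernstein's inequality]\label{lem:bernstein}
Let $Z$ be a sum of independent real random variables, each of which differs from
its mean by at most $a$, and let $\operatorname{Var}Z\le v$. Then, for $t>0$,
\[
 \Pr\bigl[|Z-\EE Z|\ge t\bigr]\le2\exp\Bigl(-\frac{t^2}{2v+2at/3}\Bigr).
\]
\end{lemma}

We also need two subroutines, whose proofs are in \cref{sec:deferred}. The first
is the Taylor-series form of the nonuniform fast Fourier transform~\cite{AD96}.

\begin{restatable}{lemma}{lemnufft}\label{lem:nufft}
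Let $\theta_1,\ldots,\theta_N\in\mathbb Q^d$, and let $U$ be the matrix with
entries $U_{m,x}=\ee(\theta_m\cdot x)$ for $m\in[N]$ and $x\in\XX$. Suppose that
each $\theta_m$ and each entry of a complex rational vector $v$ has bit length at
most $b$, where $b\ge\log(2N\Delta)$. Then $Uv$, or $U^\top v$, can be computed
with error at most $2^{-b}$ in every entry in time $(N+\Delta)\,b^{\Oh(1)}$.
\end{restatable}

The second is a geometric series when $d=1$. In general it follows from Barvinok's
theorem~\cite{Bar94,BP99}.

\begin{restatable}{lemma}{lembarvinok}\label{lem:barvinok}
For fixed $d$, given a rational polytope $\Pi\subset\R^d$, a vector
$\theta\in\mathbb Q^d$ and an integer $b\ge1$, one can compute
$\sum_{x\in\Pi\cap\Z^d}\ee(\theta\cdot x)$ within $2^{-b}$ in time polynomial in
$b$ and the bit lengths of $\Pi$ and $\theta$.
\end{restatable}

Our algorithm accesses $g$ only through such sums. We call $g$ \emph{summable} if
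we can compute $\sum_{x\in\Pi\cap\Z^d}g(x)\ee(\theta\cdot x)$ within $2^{-b}$ in
time polynomial in $b$, $\log(n\Delta)$ and the bit lengths of $\Pi$ and $\theta$.
The substitution $x\mapsto W-x$ shows that the dual of a summable function is
summable.

\section{The Shapley--Shubik Index}\label{sec:main}

We first give an algorithm for every sum game with a summable function $g$, and
then specialize it to voting games.

\subsection{Algorithm for sum games}

All parameters are determined by one positive integer $L$, as shown in
\cref{tab:parameters}. We make no attempt to optimize the constants. We choose the
smallest $L$ such that
\begin{equation}\label{eq:L}
 \bigl(2+2L(8d+2M)\bigr)2^{-L}\le\eps/2 .
\end{equation}
Since $n\Delta\le M\le(n\Delta L)^{\Oh(1)}$, we have $2^L\ge n\Delta/\eps$ and
$L=\Oh(\log(n\Delta/\eps))$.

\begin{table}[htbp]
\caption{Parameters of the algorithm.}\label{tab:parameters}
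\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Parameter & Value & Role & Relevant lemma\\
\midrule
$K$ & $16L$ & smoothness of the endpoints & \cref{lem:cancel}\\
$T$ & $500K$ & threshold for relevant frequencies & \cref{lem:count}\\
$R$ & $34T$ & degree of the Taylor polynomials & \cref{lem:degree}\\
$\lambda$ & $28dL$ & stretch of the window & \cref{lem:window}\\
$M$ & $d!\,(2\lambda n\Delta+1)^d$ & bound on the size of a grid
  & \cref{lem:formula}\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection{Splitting the integral into scales.}

Let $\tau$ be a random variable on $[1/2,3/2]$ with the polynomial density
\[
 \beta(t)=(2K+1)\binom{2K}{K}\Bigl(t-\frac12\Bigr)^K\Bigl(\frac32-t\Bigr)^K .
\]
It is symmetric about $1$. The set of \emph{scales} is
$\RR=\{2^{-1},2^{-2},\ldots,2^{-L}\}$. For $\rho\in\RR$ and a polynomial $f$, we
define
\[
 \Lambda_\rho f=\EE\int_{\rho\tau/2}^{\rho\tau}f(p)\,dp .
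\]
This functional is linear, and
\begin{equation}\label{eq:lambda}
 |\Lambda_\rho f|\le\max\{|f(p)|:\rho/4\le p\le3\rho/2\}.
\end{equation}
The algorithm never samples $\tau$. It uses only the moments
\begin{equation}\label{eq:moments}
 \mu_{\rho,m}=\Lambda_\rho(p^m)
 =\frac{\rho^{m+1}(1-2^{-m-1})}{m+1}\int_{1/2}^{3/2}t^{m+1}\beta(t)\,dt ,
\end{equation}
which are rational numbers in $[0,1]$.

\begin{lemma}\label{lem:scales}
For every $i\in[n]$,
$\bigl|\phi_i(g)-\sum_{\rho\in\RR}(\Lambda_\rho h_i^g+\Lambda_\rho h_i^{g^*})\bigr|
\le2\cdot2^{-L}$.
\end{lemma}
\begin{proof}
We split the integral in \eqref{eq:owen} at $\tau/2$ and apply \eqref{eq:dual} to
the upper part. Since $1-\tau/2$ has the distribution of $\tau/2$, this gives
\[
 \phi_i(g)=\EE\int_0^{\tau/2}h_i^g(p)\,dp+\EE\int_0^{\tau/2}h_i^{g^*}(p)\,dp .
\]
For each value of $\tau$, the intervals $[\rho\tau/2,\rho\tau]$ with $\rho\in\RR$
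tile $[2^{-L-1}\tau,\tau/2]$. The remaining interval has expected length
$2^{-L-1}$, and both integrands are at most $2$ in absolute value.
\end{proof}

\subsubsection{Restricting each scale to a window.}

For $\rho\in\RR$, we define a norm on $\R^d$ by
\begin{equation}\label{eq:norm}
 \|\theta\|_\rho^2=\rho^2(\theta\cdot W)^2+\rho\sum_{j=1}^n(\theta\cdot w_j)^2
 +\sum_{k=1}^d\Delta_k^2\theta_k^2 .
\end{equation}
The three terms control the mean, the variance and the largest step of a random
coalition in direction $\theta$. Write $\|\theta\|_\rho=|C^\top\theta|$, where $C$
is the Cholesky factor of this quadratic form. Let $B_\rho$ be an integer matrix
whose entries differ from those of $\lambda C$ by at most $1$. Given the quadratic
form, we can compute such a matrix in time $L^{\Oh(1)}$. The matrix
$B_\rho-\lambda C$ has operator norm at most $d\le\lambda/2$, and
$|\theta|\le\|\theta\|_\rho$. Therefore
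\begin{equation}\label{eq:B}
 \tfrac{\lambda}{2}\|\theta\|_\rho\le|B_\rho^\top\theta|\le2\lambda\|\theta\|_\rho
 \qquad\text{for all }\theta\in\R^d .
\end{equation}
In particular, $B_\rho$ is invertible. The \emph{window} and the \emph{grid} at
scale $\rho$ are
\[
 P_\rho=\Z^d\cap B_\rho\bigl[-\tfrac12,\tfrac12\bigr)^d,\qquad
 \Gamma_\rho=\{\theta\in[0,1)^d:B_\rho^\top\theta\in\Z^d\}.
\]
The window contains one representative of each element of $\Z^d/B_\rho\Z^d$, and
the grid indexes the characters of this group. The entries of $C$ are at most
$2n\Delta$ in absolute value, so $|P_\rho|=|\Gamma_\rho|=|\det B_\rho|\le M$. We
define
\begin{gather*}
 \widehat g_\rho(\theta)=\frac1{|P_\rho|}\sum_{x\in P_\rho}g(x)\ee(-\theta\cdot x),\\
 z_j(\theta)=\ee(\theta\cdot w_j)-1,\qquad
 F_{i,\theta}(p)=\prod_{j\ne i}\bigl(1+pz_j(\theta)\bigr).
\end{gather*}
Note that $|\widehat g_\rho(\theta)|\le1$ and $|z_j(\theta)|\le2$.

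\begin{lemma}\label{lem:window}
For all $\rho\in\RR$, $i\in[n]$ and $p\in[0,3\rho/2]$,
\[
 \Bigl|h_i^g(p)-\sum_{\theta\in\Gamma_\rho}\widehat g_\rho(\theta)\,z_i(\theta)\,
 F_{i,\theta}(p)\Bigr|\le8d\cdot2^{-L}.
\]
\end{lemma}
\begin{proof}
By Fourier inversion,
$g'(x)=\sum_{\theta\in\Gamma_\rho}\widehat g_\rho(\theta)\ee(\theta\cdot x)$ is
the $B_\rho\Z^d$-periodic function that agrees with $g$ on $P_\rho$. In
particular, $|g'|\le1$. Since $\EE\,\ee(\theta\cdot X_{i,p})=F_{i,\theta}(p)$, the
sum in the statement equals $h_i^{g'}(p)$. The marginal contributions of $i$ under
$g$ and $g'$ differ by at most $4$, and they agree if both $X_{i,p}$ and
$X_{i,p}+w_i$ lie in $P_\rho$. It suffices to show that this event fails with
probability at most $2d\cdot2^{-L}$.

Fix $k\in[d]$, and let $u$ be $\lambda/2$ times the $k$-th row of $B_\rho^{-1}$.
Then $|B_\rho^\top u|=\lambda/2$, so $\|u\|_\rho\le1$ by \eqref{eq:B}. The three
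terms of \eqref{eq:norm} give
\[
 \rho\,|u\cdot W|\le1,\qquad \rho\sum_j(u\cdot w_j)^2\le1,\qquad
 |u\cdot w_j|\le d\quad\text{for all }j.
\]
Thus $Z=\sum_{j=1}^n\xi_j\,(u\cdot w_j)$ satisfies $|\EE Z|\le3/2$ and
$\operatorname{Var}Z\le3/2$. By \cref{lem:bernstein},
\[
 \Pr\bigl[|Z-\EE Z|\ge4dL\bigr]
 \le2\exp\Bigl(-\frac{16d^2L^2}{3+8d^2L/3}\Bigr)\le2\cdot2^{-L}.
\]
Both $u\cdot X_{i,p}$ and $u\cdot(X_{i,p}+w_i)$ are within $d$ of $Z$. Outside the
event above, their absolute values are therefore less than
$4dL+3/2+d\le\lambda/4$. This means that the $k$-th coordinates of
$B_\rho^{-1}X_{i,p}$ and $B_\rho^{-1}(X_{i,p}+w_i)$ lie in $(-1/2,1/2)$. A union
bound over $k$ completes the proof.
\end{proof}

\subsubsection{Analytic guarantees.}

We show that each product $F_{i,\theta}$ either is negligible under $\Lambda_\rho$
or is close to a polynomial of degree $R$. In the next three lemmas, $\rho\in\RR$
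and $(z_j)$ is any finite list of complex numbers with $|1+z_j|=1$. We write
\[
 F(p)=\prod_j(1+pz_j),\qquad s=\sum_jz_j,\qquad a=-\re s .
\]
The condition on $z_j$ is equivalent to $|z_j|^2=-2\re z_j$. Hence
\begin{equation}\label{eq:energy}
 \sum_j|z_j|^2=2a\le2|s| .
\end{equation}
We begin with the classical bound on a regularized product.

\begin{lemma}\label{lem:product}
The entire function $H(p)=e^{-ps}F(p)$ satisfies $|H(p)|\le\exp(|p|^2a)$ for all
complex $p$.
\end{lemma}
\begin{proof}
Every complex $y$ satisfies $|1+y|^2=1+2\re y+|y|^2\le\exp(2\re y+|y|^2)$, that
is, $|(1+y)e^{-y}|\le\exp(|y|^2/2)$. We multiply these bounds for $y=pz_j$ and use
\eqref{eq:energy}.
\end{proof}

The following lemma is the reason for smoothing the endpoints of the scales.

\begin{lemma}[Cancellation]\label{lem:cancel}
If $\rho|s|\ge400K$, then $|\Lambda_\rho F|\le2^{-L}$.
\end{lemma}
\begin{proof}
Suppose first that $\rho a\ge5L$. Since $\rho\le1/2$, the concave function
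$p(1-p)$ is at least $\rho/5$ at both endpoints of $[\rho/4,3\rho/2]$, and hence
on the whole interval. For such $p$, \cref{lem:product} gives
$|F(p)|\le\exp(-p(1-p)a)\le e^{-L}$. The claim follows from \eqref{eq:lambda}.

Now suppose that $\rho a<5L$. The substitution $p=u\tau$ gives
\[
 \Lambda_\rho F=\int_{\rho/2}^{\rho}I(u)\,du,\qquad
 I(u)=\int_{1/2}^{3/2}G_u(t)\,e^{ust}\,dt,\qquad G_u(t)=t\,\beta(t)\,H(ut).
\]
Fix $u\in[\rho/2,\rho]$. The function $G_u$ is entire and has zeros of order at
least $K$ at $1/2$ and $3/2$. We may therefore integrate by parts $K$ times
without boundary terms. Since $|e^{ust}|\le1$ for $t\ge0$, we obtain
\begin{equation}\label{eq:parts}
 |I(u)|\le|us|^{-K}\max_{1/2\le t\le3/2}|G_u^{(K)}(t)| .
\end{equation}
Let $t$ be a complex number within distance $1$ of $[1/2,3/2]$. Then $|t|\le5/2$,
and both $|t-1/2|$ and $|3/2-t|$ are at most $2$. Hence
$|\beta(t)|\le(2K+1)16^K$. By \cref{lem:product} and $\rho\le1/2$,
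\[
 |H(ut)|\le\exp\bigl(\tfrac{25}{4}\rho^2a\bigr)
 \le\exp\bigl(\tfrac{125}{8}L\bigr)\le e^K .
\]
As $\frac52(2K+1)\le2^K$ for $K\ge16$, we get $|G_u(t)|\le(32e)^K\le87^K$.
Cauchy's estimate on circles of radius $1$ now bounds the maximum in
\eqref{eq:parts} by $K!\,87^K\le(87K)^K$. Finally, $|us|\ge\rho|s|/2\ge200K$. Thus
$|I(u)|\le2^{-K}\le2^{-L}$, which proves the lemma.
\end{proof}

For a polynomial $f$, let $f^{\le R}$ be the sum of its terms of degree at most
$R$.

\begin{lemma}[Low degree]\label{lem:degree}
If $\rho|s|\le3T$, then $|\Lambda_\rho F-\Lambda_\rho F^{\le R}|\le2^{-L}$.
\end{lemma}
\begin{proof}
On the circle $|p|=3\rho\le3/2$, \cref{lem:product} gives
\[
 |F(p)|\le\exp\bigl((|p|+|p|^2)|s|\bigr)
 \le\exp\bigl(\tfrac{15}{2}\rho|s|\bigr)\le2^{33T}.
\]
By Cauchy's estimate, the coefficient of $p^m$ in $F$ is at most
$2^{33T}(3\rho)^{-m}$ in absolute value. For $0\le p\le3\rho/2$, it follows that
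$|F(p)-F^{\le R}(p)|\le2^{33T}\sum_{m>R}2^{-m}=2^{-T}\le2^{-L}$. We conclude by
\eqref{eq:lambda}.
\end{proof}

\subsubsection{Finding the relevant frequencies.}

We return to the numbers $z_j(\theta)$ of our instance and define
\[
 A(\theta)=\sum_{j=1}^n\ee(\theta\cdot w_j),\qquad
 s(\theta)=\sum_{j=1}^nz_j(\theta)=A(\theta)-n .
\]
Both functions are $\Z^d$-periodic. We call $\theta$ \emph{relevant at scale}
$\rho$ if $\rho|s(\theta)|\le T$. We partition $[0,1)^d$ into $(2d)^d\Delta$
half-open boxes, called \emph{cells}, with side length $1/(2d\Delta_k)$ in
coordinate $k$.

The first part of the next lemma is a standard property of negative definite
functions. The other two parts compare $|s|$ with the norm \eqref{eq:norm} near
the origin.

\begin{lemma}\label{lem:geometry}
For all $\theta,\delta\in\R^d$ and $\rho\in\RR$, the following hold.
\begin{enumerate}
 \item $\sqrt{|s(\theta\pm\delta)|}\le\sqrt{|s(\theta)|}+\sqrt{|s(\delta)|}$.
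 \item If $\|\delta\|_\rho\le1$, then $\rho|s(\delta)|\le27$.
 \item If $\delta$ is a difference of two points of one cell, then
       $\|\delta\|_\rho\le\rho|s(\delta)|+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $z_j(\theta+\delta)=z_j(\theta)+z_j(\delta)+z_j(\theta)z_j(\delta)$.
Summing over $j$, and using the Cauchy--Schwarz inequality and \eqref{eq:energy},
we get
\[
 |s(\theta+\delta)|\le|s(\theta)|+|s(\delta)|+2\sqrt{|s(\theta)|\,|s(\delta)|}.
\]
Since $|s(-\delta)|=|s(\delta)|$, the first part follows.

The inequality $|\ee(x)-1-2\pi\ii x|\le2\pi^2x^2$ for real $x$ implies
\begin{equation}\label{eq:taylor}
 |s(\delta)-2\pi\ii\,\delta\cdot W|\le2\pi^2\sum_j(\delta\cdot w_j)^2 .
\end{equation}
If $\|\delta\|_\rho\le1$, this gives $\rho|s(\delta)|\le2\pi+2\pi^2\le27$, which is
the second part.

In the third part, $|\delta_k|\Delta_k\le1/(2d)$ for all $k$, and so
$|\delta\cdot w_j|\le1/2$ for all $j$. Since $1-\cos(2\pi x)\ge8x^2$ for
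$|x|\le1/2$, we get
$\sum_j(\delta\cdot w_j)^2\le-\re s(\delta)/8\le|s(\delta)|/8$. Then
\eqref{eq:taylor} yields $2\pi|\delta\cdot W|\le(1+\pi^2/4)|s(\delta)|$, and in
particular $|\delta\cdot W|\le|s(\delta)|$. With $\sigma=\rho|s(\delta)|$, we
conclude that $\|\delta\|_\rho^2\le\sigma^2+\sigma/8+1\le(\sigma+1)^2$.
\end{proof}

\begin{lemma}[Few relevant frequencies]\label{lem:count}
For every $\rho\in\RR$, at most $\Delta L^{\Oh(1)}$ points
$\theta\in\Gamma_\rho$ satisfy $\rho|s(\theta)|\le2T$.
\end{lemma}
\begin{proof}
Let $\theta$ and $\theta'$ be two such points in the same cell. The first part of
\cref{lem:geometry} gives $\rho|s(\theta-\theta')|\le8T$, and the third part gives
$\|\theta-\theta'\|_\rho\le9T$. By \eqref{eq:B}, the integer vector
$B_\rho^\top(\theta-\theta')$ has norm at most $18\lambda T$. Hence each of the
$(2d)^d\Delta$ cells contains at most $(36\lambda T+1)^d$ such points.
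\end{proof}

From now on we assume that the histogram $n_x=|\{j:w_j=x\}|$, for $x\in\XX$, has
been computed. It determines the quadratic forms \eqref{eq:norm}, so all matrices
$B_\rho$ can be found in time $\Delta L^{\Oh(1)}$. Moreover,
$A(\theta)=\sum_{x\in\XX}n_x\ee(\theta\cdot x)$, so \cref{lem:nufft} evaluates $A$
at many points at once.

\begin{lemma}\label{lem:list}
In time $\Delta L^{\Oh(1)}$, one can compute sets
$\Theta_\rho\subseteq\Gamma_\rho$, for $\rho\in\RR$, such that $\Theta_\rho$
contains every point of $\Gamma_\rho$ that is relevant at scale $\rho$, and
$\rho|s(\theta)|\le2T$ for every $\theta\in\Theta_\rho$.
\end{lemma}
\begin{proof}
We process the scales in increasing order. The \emph{seeds} for $\rho=2^{-L}$ are
the lower corners of the cells. The seeds for every other $\rho$ are the points of
$\Theta_{\rho/2}$.

\begin{claim*}
If $\theta\in[0,1)^d$ is relevant at scale $\rho$, then
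$\|\theta+m-\theta'\|_\rho\le2$ for some seed $\theta'$ and some $m\in\Z^d$.
\end{claim*}
\begin{claimproof}
If $\rho=2^{-L}$, then $\rho n\le1$. Let $\theta'$ be the lower corner of the cell
containing $\theta$. Then $|(\theta-\theta')\cdot w_j|\le1/2$ for all $j$, so each
of the three terms of $\|\theta-\theta'\|_\rho^2$ is at most $1$.

Otherwise, let $r=\rho/2$. Round $B_r^\top\theta$ to a nearest integer vector
$B_r^\top\theta''$. By \eqref{eq:B}, we have
$\|\theta-\theta''\|_r\le\sqrt d/\lambda\le1$. The first two parts of
\cref{lem:geometry} and the bound $T\ge8000$ give
\[
 \sqrt{r|s(\theta'')|}\le\sqrt{T/2}+\sqrt{27}\le\sqrt T .
\]
Thus the reduction $\theta'$ of $\theta''$ modulo $\Z^d$ is a point of $\Gamma_r$
that is relevant at scale $r$. By induction, it belongs to $\Theta_r$. Finally,
$\|\theta-\theta''\|_\rho\le2\|\theta-\theta''\|_r\le2$.
\end{claimproof}

For each seed $\theta'$, we list all $y\in\Z^d$ with
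$|y-B_\rho^\top\theta'|\le4\lambda$. We call the reduction of
$(B_\rho^\top)^{-1}y$ modulo $\Z^d$ a \emph{candidate}. All candidates lie in
$\Gamma_\rho$. By the claim and \eqref{eq:B}, every relevant point of
$\Gamma_\rho$ is a candidate, obtained from $y=B_\rho^\top(\theta+m)$. We remove
duplicates by sorting and estimate $\rho|s(\theta)|$ within $1$ for all candidates
by \cref{lem:nufft}. Let $\Theta_\rho$ consist of the candidates whose estimate is
at most $T+1$. This set has both required properties.

By \cref{lem:count}, each scale has $\Delta L^{\Oh(1)}$ seeds. Each seed produces
$L^{\Oh(1)}$ candidates, which are rational vectors of bit length $\Oh(L)$. Since
there are $L$ scales, the total time is $\Delta L^{\Oh(1)}$.
\end{proof}

We now combine the preceding guarantees. For $\theta\in\Theta_\rho$, we define
\begin{equation}\label{eq:Phi}
 \Psi_{i,\rho}(\theta)=z_i(\theta)\,\Lambda_\rho F_{i,\theta}^{\le R},\qquad
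 \Phi_i(g)=\sum_{\rho\in\RR}\sum_{\theta\in\Theta_\rho}
 \widehat g_\rho(\theta)\,\Psi_{i,\rho}(\theta).
\end{equation}
Neither $\Theta_\rho$ nor $\Psi_{i,\rho}$ depends on $g$.

\begin{lemma}[Sparse formula]\label{lem:formula}
For every $g\colon\Z^d\to[-1,1]$ and every $i\in[n]$,
\[
 |\phi_i(g)-\Phi_i(g)-\Phi_i(g^*)|\le\eps/2 .
\]
\end{lemma}
\begin{proof}
Fix $\rho\in\RR$ and $\theta\in\Gamma_\rho$. The list $(z_j(\theta))_{j\ne i}$ has
sum $s'=s(\theta)-z_i(\theta)$, and $\rho|z_i(\theta)|\le1$. If
$\theta\notin\Theta_\rho$, then $\rho|s'|\ge T-1\ge400K$, and \cref{lem:cancel}
gives $|\Lambda_\rho F_{i,\theta}|\le2^{-L}$. If $\theta\in\Theta_\rho$, then
$\rho|s'|\le3T$, and \cref{lem:degree} gives
$|\Lambda_\rho F_{i,\theta}-\Lambda_\rho F_{i,\theta}^{\le R}|\le2^{-L}$.

We apply $\Lambda_\rho$ to the approximation in \cref{lem:window}. Using
\eqref{eq:lambda}, $|\widehat g_\rho(\theta)z_i(\theta)|\le2$ and
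$|\Gamma_\rho|\le M$, we obtain
\[
 \Bigl|\Lambda_\rho h_i^g-\sum_{\theta\in\Theta_\rho}
 \widehat g_\rho(\theta)\Psi_{i,\rho}(\theta)\Bigr|\le(8d+2M)2^{-L}.
\]
The same bound holds for $g^*$. We sum over the $L$ scales and use
\cref{lem:scales} and \eqref{eq:L}.
\end{proof}

\subsubsection{Algorithm steps.}

Evaluating \eqref{eq:Phi} separately for each player would take time
$\Ot(n\Delta)$. The next lemma isolates the dependence on the player.

\begin{lemma}\label{lem:coeff}
For $\rho\in\RR$, $\theta\in\Theta_\rho$ and $0\le\ell\le R+1$, there are numbers
$c_{\rho,\theta,\ell}$ of absolute value $2^{\Oh(L^2)}$ such that
\[
 \Psi_{i,\rho}(\theta)=\sum_{\ell=0}^{R+1}c_{\rho,\theta,\ell}\,
 \ee(\ell\theta\cdot w_i)\qquad\text{for every }i\in[n].
\]
For $b\ge L$, all of them can be computed within $2^{-b}$ in total time
$\Delta b^{\Oh(1)}$.
\end{lemma}
\begin{proof}
We first derive the formula, and then bound the precision and the running time.

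\subparagraph*{Construction.}
Fix $\rho$ and $\theta$, and write $z_j=z_j(\theta)$. Let $f_m$ be the coefficient
of $p^m$ in $\prod_{j=1}^n(1+pz_j)$. Dividing this product by $1+pz_i$ as a power
series shows that the coefficient of $p^m$ in $F_{i,\theta}$ is
$\sum_{k=0}^m(-z_i)^kf_{m-k}$. Therefore
\[
 \Psi_{i,\rho}(\theta)=\sum_{k=0}^R(-1)^kz_i^{k+1}\sum_{m=k}^R\mu_{\rho,m}f_{m-k}.
\]
Expanding $z_i^{k+1}=(\ee(\theta\cdot w_i)-1)^{k+1}$ gives the claimed formula with
\begin{equation}\label{eq:c}
 c_{\rho,\theta,\ell}=(-1)^{\ell+1}\sum_{k=0}^R\binom{k+1}{\ell}
 \sum_{m=k}^R\mu_{\rho,m}f_{m-k}.
\end{equation}
Since $|f_m|\le(2n)^m$, $R=\Oh(L)$ and $\log n\le L$, this number has absolute
value $2^{\Oh(L^2)}$.

We compute $f_1,\ldots,f_R$ from the power sums $s_k=\sum_jz_j^k$. We have
$f_0=1$, and the binomial theorem and Newton's identities give
\begin{equation}\label{eq:newton}
 s_k=\sum_{\ell=0}^k(-1)^{k-\ell}\binom k\ell A(\ell\theta),\qquad
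 f_m=\frac1m\sum_{k=1}^m(-1)^{k-1}s_kf_{m-k}.
\end{equation}
By \cref{lem:nufft}, we approximate all values $A(\ell\theta)$ with $\ell\le R$
within $2^{-b'}$, by dyadic numbers with $\Oh(b')$ bits. We then evaluate
\eqref{eq:moments}, \eqref{eq:newton} and \eqref{eq:c} in exact rational
arithmetic.

\subparagraph*{Precision.}
The true and the computed value of $s_k$ differ by at most $2^{k-b'}$, and both
are at most $2^k(n+1)$ in absolute value. The recurrence in \eqref{eq:newton} has
the solution
\[
 f_m=\sum_{a_1+2a_2+\cdots+ma_m=m}\pm\prod_{k=1}^m\frac{s_k^{a_k}}{k^{a_k}a_k!}.
\]
The absolute values of its coefficients are the probabilities of the cycle types
of a random permutation, so they sum to $1$. Each monomial has at most $m$
factors. Hence the error in $f_m$ is at most $m(2n+2)^m2^{-b'}$, and the error in
\eqref{eq:c} is at most $2^{\Oh(L^2)-b'}$. It suffices to take $b'=b+\Oh(L^2)$.

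\subparagraph*{Running time.}
The computed value of $f_m$ has denominator dividing $m!\,2^{\Oh(mb')}$, so all
numbers have $b^{\Oh(1)}$ bits. By \cref{lem:count}, there are $\Delta L^{\Oh(1)}$
pairs $(\rho,\theta)$. One call to \cref{lem:nufft} serves all of them, and each
pair needs $L^{\Oh(1)}$ further operations.
\end{proof}

\begin{theorem}\label{thm:sum}
Fix $d\ge1$. Given $w_1,\ldots,w_n\in\XX$, a summable function
$g\colon\Z^d\to[-1,1]$ and $\eps\in(0,1/2]$, a deterministic algorithm computes
$\phi_1(g),\ldots,\phi_n(g)$ within additive error $\eps$ in time $\Ot(n+\Delta)$.
Apart from building the histogram and writing the output, it takes time
$\Ot(\Delta)$.
\end{theorem}
\begin{proof}
The steps are collected in Algorithm~\ref{alg:shapley}.

\subparagraph*{Description of the algorithm.}
We compute the histogram, the matrices $B_\rho$, the sets $\Theta_\rho$ of
\cref{lem:list} and the coefficients of \cref{lem:coeff}. For each
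$\theta\in\Theta_\rho$, we then compute
$\gamma_{\rho,\theta}=\widehat g_\rho(\theta)+\widehat{g^*}_\rho(\theta)$. This is
possible because $g$ and $g^*$ are summable, and $P_\rho$ is the set of integer
points of the rational polytope
\[
 -\frac12\le(B_\rho^{-1}x)_k\le\frac12-\frac1{2|\det B_\rho|}\qquad(k\in[d]).
\]
Finally, we use \cref{lem:nufft}, with the frequencies $\ell\theta$, to evaluate
\begin{equation}\label{eq:V}
 V(x)=\sum_{\rho\in\RR}\sum_{\theta\in\Theta_\rho}\sum_{\ell=0}^{R+1}
 \gamma_{\rho,\theta}\,c_{\rho,\theta,\ell}\,\ee(\ell\theta\cdot x)
\end{equation}
at every $x\in\XX$. The output for player $i$ is the real part of $V(w_i)$.

\subparagraph*{Correctness.}
By \cref{lem:coeff} and \eqref{eq:Phi}, we have $V(w_i)=\Phi_i(g)+\Phi_i(g^*)$.
By \cref{lem:formula}, this is within $\eps/2$ of the real number $\phi_i(g)$.

\subparagraph*{Precision.}
The sum \eqref{eq:V} has $\Delta L^{\Oh(1)}\le2^{\Oh(L)}$ terms. Moreover,
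$|\gamma_{\rho,\theta}|\le2$ and $|c_{\rho,\theta,\ell}|\le2^{\Oh(L^2)}$. If we
compute these numbers and the final transform within $2^{-b}$, then the error in
$V(x)$ is at most $2^{\Oh(L^2)-b}$. This is at most $\eps/2$ for a suitable
$b=\Oh(L^2)$.

\subparagraph*{Running time.}
The histogram and the output take time $\Ot(n+\Delta)$.
\Cref{lem:list,lem:coeff} take time $\Delta L^{\Oh(1)}$. There are
$\Delta L^{\Oh(1)}$ numbers $\gamma_{\rho,\theta}$, and each takes time
$L^{\Oh(1)}$. The last transform also takes time $\Delta L^{\Oh(1)}$. Since
$L=\Oh(\log(n\Delta/\eps))$, the theorem follows.
\end{proof}

\begin{algorithm}[htbp]
\caption{$\mathtt{FastShapley}((w_1,\ldots,w_n),g,\eps)$; see \cref{thm:sum}}
\label{alg:shapley}
\begin{algorithmic}[1]
 \State Choose $L$ by \eqref{eq:L} and compute the histogram of the weights.
 \State $\mathit{seeds}\gets$ the lower corners of the cells
 \For{$\rho=2^{-L},2^{-L+1},\ldots,2^{-1}$}
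   \State Compute $B_\rho$ and list the points of $\Gamma_\rho$ near the seeds.
   \State $\Theta_\rho\gets$ the listed points with estimated
          $\rho|s(\theta)|\le T+1$ \Comment{Lemma~\ref{lem:list}}
   \State $\mathit{seeds}\gets\Theta_\rho$
 \EndFor
 \State Compute all $c_{\rho,\theta,\ell}$. \Comment{Lemma~\ref{lem:coeff}}
 \State Compute all $\gamma_{\rho,\theta}$. \Comment{$g$ is summable}
 \State Evaluate \eqref{eq:V} on $\XX$. \Comment{Lemma~\ref{lem:nufft}}
 \State \Return $\re V(w_1),\ldots,\re V(w_n)$
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm for voting games}

It remains to check that voting rules are summable.

\thmvector*
\begin{proof}
Without changing the game, we may assume that each quota is an integer in
$[-n\Delta,n\Delta+1]$. The game is the sum game of a function
$g\colon\Z^d\to\{0,1\}$. The set $g^{-1}(1)$ is a disjoint union of at most $2^d$
orthants, each defined by choosing either $x_k\ge q_k$ or $x_k\le q_k-1$ for every
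$k$. The intersection of such an orthant with a rational polytope is a rational
polytope. Hence $g$ is summable by \cref{lem:barvinok}, and \cref{thm:sum} applies.
\end{proof}

\thmmain*
\begin{proof}
This is \cref{thm:vector} with $d=1$.
\end{proof}

\section{All-Quotas Shapley--Shubik Index}\label{sec:allq}

\Cref{lem:formula} holds for all functions $g$ with the same frequencies. For a
fixed player, we can therefore turn it into a single array and read off the index
for each quota from prefix sums.

\thmallq*
\begin{proof}
Here $d=1$, and the weights are nonnegative. We take $\Delta$ to be the largest
weight, so $\Delta\le W$.

\subparagraph*{Description of the algorithm.}
We compute the sets $\Theta_\rho$ by \cref{lem:list}, and the values
$\Psi_{i,\rho}(\theta)$ for the given player $i$ by \cref{lem:coeff}. For each
scale, we use \cref{lem:nufft} to evaluate
\[
 \kappa_\rho(x)=\frac1{|P_\rho|}\sum_{\theta\in\Theta_\rho}
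 \Psi_{i,\rho}(\theta)\,\ee(-\theta x)\qquad\text{for all }x\in P_\rho .
\]
We set $\kappa_\rho(x)=0$ outside $P_\rho$ and $\kappa=\sum_{\rho}\kappa_\rho$. For
the quota $q$, we output the real part of
\begin{equation}\label{eq:allq}
 \sum_{x\ge q}\kappa(x)-\sum_{x\le W-q}\kappa(x).
\end{equation}

\subparagraph*{Correctness.}
Substituting the definition of $\widehat g_\rho$ into \eqref{eq:Phi} gives
$\Phi_i(g)=\sum_xg(x)\kappa(x)$ for every $g$. If $g$ is the indicator of
$x\ge q$, then $-g^*$ is the indicator of $x\le W-q$. Thus \eqref{eq:allq} equals
$\Phi_i(g)+\Phi_i(g^*)$, which is within $\eps/2$ of the index by
\cref{lem:formula}. As in \cref{thm:sum}, a precision of $\Oh(L^2)$ bits keeps the
numerical error below $\eps/2$.

\subparagraph*{Running time.}
By \eqref{eq:norm}, we have $\|1\|_\rho^2\le3W^2$. Hence
$|P_\rho|=|B_\rho|\le4\lambda W$ by \eqref{eq:B}. We apply \cref{lem:nufft} with
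the interval $[-2\lambda W,2\lambda W]$ in place of $\XX$, so each of the $L$
transforms takes time $\Ot(W)$. Prefix sums give all values of \eqref{eq:allq}
within the same bound.
\end{proof}

\section{The Random Arrival Rule}\label{sec:ra}

\begin{definition}[\textsf{Random Arrival}]
Let $w_1,\ldots,w_n$ be positive integer claims, and let $E\in\{1,\ldots,W\}$ be
the estate. Let $S_i$ be the set of creditors preceding $i$ in a uniformly random
order. The \emph{award} of creditor $i$ is
\[
 \mathrm{RA}_i=\EE\bigl[\min\{E,w(S_i)+w_i\}-\min\{E,w(S_i)\}\bigr].
\]
\end{definition}

An award is never very small, so an additive guarantee implies a multiplicative
one.

\thmra*
\begin{proof}
Let $g(x)=\min\{1,\max\{0,x/E\}\}$, so that $\mathrm{RA}_i=E\,\phi_i(g)$. For an
integer $x$, the number $E\,g(x)$ counts the integers $t$ with $1\le t\le E$ and
$t\le x$. For an interval $\Pi$, the sum
$E\sum_{x\in\Pi\cap\Z}g(x)\ee(\theta x)$ is therefore an exponential sum with
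frequency $(\theta,0)$ over the integer points $(x,t)$ of a polygon. By
\cref{lem:barvinok} in dimension two, $g$ is summable.

Creditor $i$ arrives first with probability $1/n$ and then receives
$\min\{E,w_i\}\ge1$. Hence $\mathrm{RA}_i\ge1/n$. We apply \cref{thm:sum} with
error $\eps/(nE)$ and multiply its outputs by $E$. The resulting error is at most
$\eps/n\le\eps\,\mathrm{RA}_i$. Since $E\le n\Delta$, the running time is
$\Ot(n+\Delta)$.
\end{proof}

\appendix
\section{Deferred Proofs}\label{sec:deferred}

\subsection{Nonuniform Fourier transform}

\lemnufft*
\begin{proof}
Let $N_k$ be the power of two with $8\Delta_k\le N_k<16\Delta_k$. Write
$\theta_m=\eta_m+\delta_m$, where the $k$-th coordinate of $\eta_m$ is a multiple
of $1/N_k$ and $|\delta_{mk}|\le1/N_k$. Then
\[
 U_{m,x}=\ee(\eta_m\cdot x)\prod_{k=1}^d\exp(2\pi\ii\,\delta_{mk}x_k),
 \qquad|2\pi\delta_{mk}x_k|\le1 .
\]
We replace each of the $d$ exponentials by its Taylor polynomial of degree $J$.
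This changes each entry by $\Oh(2^{-J})$ and turns $U$ into
$\sum_{\alpha\in\{0,\ldots,J\}^d}D_\alpha U'D'_\alpha$. Here
$U'_{m,x}=\ee(\eta_m\cdot x)$, and $D_\alpha$ and $D'_\alpha$ are diagonal
matrices with entries
\[
 \prod_{k=1}^d\frac{(2\pi\ii\,\delta_{mk}\Delta_k)^{\alpha_k}}{\alpha_k!}
 \qquad\text{and}\qquad
 \prod_{k=1}^d\Bigl(\frac{x_k}{\Delta_k}\Bigr)^{\alpha_k},
\]
respectively. All these entries are at most $1$ in absolute value.

The matrix $U'$ is obtained from the Fourier matrix of the group
$\prod_k\Z/N_k\Z$ by selecting columns, and selecting rows with repetition. This
group has order $\Oh(\Delta)$. Hence a multiplication by $U'$ or by its transpose
takes one fast Fourier transform and $\Oh(N+\Delta)$ further operations.

The absolute values of the entries of $v$ sum to $2^{\Oh(b)}$, so some $J=\Oh(b)$
makes the truncation error at most $2^{-b-1}$. All intermediate values are at most
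$2^{\Oh(b)}$ in absolute value. The fast Fourier transform has $\Oh(b)$ stages,
each of which multiplies earlier errors by at most a constant. Thus fixed-point
arithmetic with $\Oh(b)$ bits keeps the rounding error below $2^{-b-1}$. There are
$(J+1)^d=b^{\Oh(1)}$ terms, which gives the claimed running time.
\end{proof}

\subsection{Exponential sums over polytopes}

\lembarvinok*
\begin{proof}
We use Barvinok's theorem~\cite{Bar94,BP99}. For fixed $d$, it provides a
polynomial-time algorithm that, given a rational polytope $\Pi$, outputs an
identity of rational functions
\[
 \sum_{x\in\Pi\cap\Z^d}y^x=\sum_{m}\frac{\pm y^{a_m}}{\prod_{v\in V_m}(1-y^{v})}.
\]
Here $y^x=\prod_ky_k^{x_k}$, each $a_m$ is an integer vector, and each $V_m$
consists of at most $d$ nonzero integer vectors. A denominator may vanish at
$y_k=\ee(\theta_k)$, so we perturb $\theta$.

Let $N$ be a common denominator of the coordinates of $\theta$. Let $J$ be one
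more than twice the largest absolute value of a coordinate of a vector $v$ above,
and let $u=(1,J,\ldots,J^{d-1})$. Then $1\le|u\cdot v|\le J^d$ for each such $v$.
For $0<\eta\le1/(2NJ^d)$, put $\theta'=\theta+\eta u$. The number $\theta\cdot v$
is a multiple of $1/N$, and $\eta\le|\eta\,u\cdot v|\le1/(2N)$. Hence
$\theta'\cdot v$ has distance at least $\eta$ from the integers, and
$|1-\ee(\theta'\cdot v)|\ge4\eta$.

Replacing $\theta$ by $\theta'$ changes the desired sum by at most
$2\pi\eta|u|\sum_{x\in\Pi\cap\Z^d}|x|$. The factor multiplying $\eta$ is at most
exponential in a polynomial of the input length. We can therefore choose $\eta$ to
be a power of two of polynomial bit length such that this change is at most
$2^{-b-1}$. At $y_k=\ee(\theta'_k)$, every factor in a denominator has absolute
value at least $4\eta$. Thus polynomially many bits of precision suffice to
evaluate the right-hand side within $2^{-b-1}$.
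\end{proof}

\end{document}
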